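\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Radiation conditions in a perforated plane with a semi-infinite
inclusion: a short proof of the Fredholm property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cardone, Durante and Nazarov proved that the Dirichlet problem for the
Helmholtz equation in a periodically perforated plane with a semi-infinite
open waveguide is Fredholm of index zero under the Mandelstam radiation
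condition. We give a short proof of their theorem, including the threshold
frequency. Adding finitely many averages per period makes the problem
coercive and reduces it to a compact perturbation of a block Toeplitz matrix.
The index is then a winding number, and Green's formula gives the solvability
conditions. Neither asymptotic expansions of solutions nor a parametrix for the
boundary value problem are needed.
\end{abstract}

\section{Introduction}

\subsection{Formulation of problems}

Fix $l>0$ and $J\in\N=\{1,2,\dots\}$. Let $\omega\ne\varnothing$ be a smoothly
bounded open set whose closure lies in
$\mathbb{Q}=(-\frac12,\frac12)\times(-l,l)$, with
$\varpi=\mathbb{Q}\setminus\overline\omega$ connected. Removing from the plane
all translates of $\overline\omega$ by $\Z\times2l\Z$ gives the domain
$\Omega^\circ$. We fill $J$ rows of holes, either entirely or on a half-line:
\[
Q_n=(n-\tfrac12,n+\tfrac12)\times(l,(2J+1)l),\qquad
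\Omega^\sharp=\Omega^\circ\cup\bigcup_{n\in\Z}Q_n,\qquad
\Omega^\bullet=\Omega^\circ\cup\bigcup_{n\in\N}Q_n .
\]
The problem under study is
\begin{equation}\label{P}
Lu:=-\Delta u-\lambda u=f\ \text{ in }\Omega^\bullet,\qquad
u=0\ \text{ on }\partial\Omega^\bullet .
\end{equation}
Let $\Lambda^\star>0$ be the best constant in the Friedrichs inequality
\begin{equation}\label{Fr}
\|\nabla v\|_\varpi^2\ge\Lambda^\star\|v\|_\varpi^2,\qquad
v\in H^1(\varpi),\quad v|_{\partial\omega}=0 .
\end{equation}
Here $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$. As in \cite{CDN}, the
waveguide is assumed to be wide:
\begin{equation}\label{wide}
M^\sharp:=\pi^2(2Jl)^{-2}<\min\{\pi^2,\Lambda^\star\}.
\end{equation}
Waves then propagate along it for $\lambda$ in an interval $[M_1(0),M^\sharp)$
below the spectrum of $\Omega^\circ$. For exponentially decaying $f$ one seeks
a solution that is a multiple of the outgoing wave plus an exponentially
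decaying remainder. The main result of Cardone, Durante and Nazarov
\cite[Thm.~13]{CDN} says that such a solution exists exactly when $f$ is
orthogonal to the trapped modes, that it is unique up to these modes, and that
it depends continuously on $f$. This is Theorem~\ref{main} below.

\subsection{Preliminary discussion}

The proof in \cite{CDN} adapts the theory of periodic cylinders \cite{Na,NaPl}
to an unbounded cross-section. It uses the Gelfand transform and Jordan chains
of an operator pencil to obtain asymptotics of solutions. It then needs a
localization estimate, a parametrix modelled on \cite{CNT}, the theorem on the
index increment, and a scattering solution that cancels the incoming wave. We
know of no other proof. For closed periodic waveguides, radiation conditions
have also been derived by limiting absorption \cite{FJ,KL}.

We replace these steps by one observation. The form of $L$ is coercive in the
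perforated cells by \eqref{Fr}, and in the waveguide it becomes coercive once
the averages over small rectangles are controlled. These averages are
therefore the only essential unknowns, and they solve a block Toeplitz system
up to a compact error. The determinant of its symbol is an even function with
two zeros in the relevant strip. Hence $L$ has index $-1$ on decaying functions,
and adjoining the outgoing wave raises the index to $0$. Apart from basic
functional analysis and elliptic regularity, we use only the perturbation
theory of a simple eigenvalue \cite{Kato} and the classical index formula for
Toeplitz matrices \cite{GK}. No result of \cite{CDN} is used.

The individual devices are known. The reduction is of Birman--Schwinger, or
Grushin, type; see \cite{SZ}. Coercivity modulo local averages is familiar from
numerical homogenization \cite{Pe}. Conjugation by an exponential weight goes
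back to \cite{CT} and appears in \cite[\S5]{CDN} as well. Winding numbers give
the index of band-dominated operators in \cite{RR} and of end-periodic
smoothing perturbations of the identity in \cite{Ta}. The arguments in
Lemma~\ref{band} are close to those of \cite[\S2]{CDN}, and the flux identity in
the last proof is standard \cite[Ch.~5]{NaPl}. Our contribution is the
reduction of \eqref{P} to a Toeplitz matrix and the resulting proof.

The theorem of \cite{CDN} is stated under two standing conventions, which we
write out as (H1) and (H2) in Section~\ref{conv}. Remark~\ref{sharp} shows that
its conclusion implies both. Thus we prove it for every admissible choice of
the parameters for which it is true.

\subsection{Structure of the paper}

Sections~\ref{S2} and~\ref{S3} describe the dispersion curve and the outgoing
wave. Section~\ref{S4} introduces the coercive problem and the symbol. In
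Section~\ref{S5} we compute the index and deduce the main theorem.

\section{Spectra}\label{S2}

\subsection{The perforated strip}

Put $\Pi=\{x\in\Omega^\sharp:|x_1|<\frac12\}$. For real $\zeta$, let $A(\zeta)$
be the self-adjoint operator in $L^2(\Pi)$ with the form $\|\nabla V\|^2$,
defined on those $V\in H^1(\Pi)$ that vanish on the boundaries of the holes and
satisfy $V(\frac12,x_2)=e^{i\zeta}V(-\frac12,x_2)$. We extend such functions to
$\Omega^\sharp$ by
\begin{equation}\label{qp}
V(x_1+1,x_2)=e^{i\zeta}V(x_1,x_2).
\end{equation}
The bottom $M_1(\zeta)$ of the spectrum of $A(\zeta)$ is even, $2\pi$-periodic
and continuous.

\begin{lemma}\label{band}
\begin{enumerate}
\item[(a)] Below $M^\sharp$ the spectrum of $A(\zeta)$ consists of at most one
simple eigenvalue.
\item[(b)] $M_1(0)<M^\sharp<M_1(\pi)$.
\item[(c)] There is $\delta>0$ such that $M_1(\zeta)\ge M_1(0)+\delta\zeta^2$
whenever $|\zeta|\le\pi$ and $M_1(\zeta)<M^\sharp$.
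\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} (a) If $V$ has mean zero on $Q_0$, the Poincar\'e
inequality in $Q_0$, \eqref{Fr} in the other cells, and \eqref{wide} give
$\|\nabla V\|^2\ge M^\sharp\|V\|^2$. Apply the max-min principle.

(b) The function $\sin(\pi(x_2-l)/(2Jl))$ on $Q_0$, extended by zero, has
Rayleigh quotient $M^\sharp$. It is not smooth and so is not a minimizer. Next,
by Fourier series,
\begin{equation}\label{Wi}
\int_{-1/2}^{1/2}|Z'|^2\ge\zeta^2\int_{-1/2}^{1/2}|Z|^2
\qquad\text{if } Z(\tfrac12)=e^{i\zeta}Z(-\tfrac12),\ |\zeta|\le\pi .
\end{equation}
Applied on horizontal lines to $V$ extended by zero, this gives
$M_1(\pi)\ge\pi^2>M^\sharp$.

(c) Let $w^0>0$ be the normalized ground state of $A(0)$. On $\overline{Q_0}$
it lies between two positive constants. Let $V$ be smooth, satisfy \eqref{qp},
and vanish near the holes and for large $|x_2|$. Testing the equation for $w^0$
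with $|V|^2/w^0$ and using \eqref{Wi} in $Q_0$, we get
\[
\|\nabla V\|^2-M_1(0)\|V\|^2=\|w^0\nabla(V/w^0)\|^2
\ge\delta'\zeta^2\|V\|_{Q_0}^2,\qquad\delta'>0 .
\]
By density the outer inequality holds on the whole form domain. An
eigenfunction with eigenvalue below $M^\sharp$ satisfies
$\|V\|_{Q_0}^2\ge(1-M^\sharp/\Lambda^\star)\|V\|^2$ by \eqref{Fr}, and (c)
follows. $\boxtimes$

\medskip
The substitution $V=e^{i\zeta x_1}W$ turns the form into
$\|(\partial_1+i\zeta)W\|^2+\|\partial_2W\|^2$ on a fixed space of periodic
functions. A simple isolated eigenvalue of such a family is analytic in
$\zeta$, and locally so is a normalized eigenfunction $W_\zeta\in H^1(\Pi)$
\cite[Ch.~VII, \S4]{Kato}. This applies wherever $M_1(\zeta)<M^\sharp$. We write
$V_\zeta=e^{i\zeta x_1}W_\zeta$. Near $\zeta=0$ we obtain $W_\zeta$ by
normalizing the spectral projection of $w^0$, so that $W_0=w^0$ and
$W_{-\zeta}=\overline{W_\zeta}$.

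\subsection{The additional band}

Let $\sigma^\circ$ and $\sigma^\bullet$ be the spectra of the Dirichlet
Laplacians in $\Omega^\circ$ and $\Omega^\bullet$. The relation
$\sigma^\circ\varsubsetneqq\sigma^\bullet$ of \cite{CDN} is now immediate; it is
not needed later. A Weyl sequence in $\Omega^\circ$ can be cut off and
translated away from the waveguide, so $\sigma^\circ\subset\sigma^\bullet$. Each
$\lambda\in[M_1(0),M^\sharp)$ equals some $M_1(\zeta)$. For
$0\ne\eta\in C_c^\infty(1,2)$ the functions $\eta(x_1/R)V_\zeta$, $R\to\infty$,
form a Weyl sequence in $\Omega^\bullet$, so $\lambda\in\sigma^\bullet$. On the
other hand, $\sigma^\circ\subset[\Lambda^\star,\infty)$ by \eqref{Fr}.

\section{Localized Floquet waves}\label{S3}

\subsection{Propagating and evanescent waves}\label{conv}

From now on the spectral parameter and the weight exponents satisfy
\begin{equation}\label{par}
\lambda\in[M_1(0),M^\sharp),\qquad\beta,\gamma>0,\qquad
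\lambda+\beta^2+\gamma^2<\Lambda^\star .
\end{equation}
Consider solutions of $LV=0$ in $\Omega^\sharp$ that vanish on
$\partial\Omega^\sharp$ and belong to $H^1$ on each translate $\Pi+(n,0)$. Such
a solution is a \emph{wave} if these $H^1$ norms grow at most polynomially in
$n$. A number $\zeta\in\C$ is a \emph{Floquet exponent} if some nonzero solution
satisfies \eqref{qp}. The standing conventions of \cite{CDN} are as follows.
\begin{itemize}
\item[(H1)] The equation $M_1(\zeta)=\lambda$ has exactly two roots in
$[-\pi,\pi]$, counted with multiplicity.
\item[(H2)] No Floquet exponent satisfies $0<|\Imm\zeta|\le\gamma$.
\end{itemize}
The first is the restriction to one pair of waves, imposed at the end of \S2.3
and used in \S3.2 of \cite{CDN}. By Lemma~\ref{band}(c) it holds automatically
at and near the threshold $\lambda=M_1(0)$. Whether it can fail for larger
$\lambda$ is decided neither there nor here. The second is the choice of
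$\gamma$ in \S4.4 and \S5.2 of \cite{CDN}. By Lemma~\ref{zeros} below it holds
for all small $\gamma$.

\subsection{Outgoing waves}

By Green's formula, the \emph{flux}
\[
F(w)=\Imm\int_{\Omega^\sharp\cap\{x_1=R\}}\overline w\,\partial_1w\,dx_2
=\Imm\int_\Pi\overline w\,\partial_1w\,dx
\]
of a wave does not depend on $R$. The wave is \emph{outgoing}, in the sense of
Mandelstam, if $F(w)>0$. Differentiating the form in $\zeta$ gives
\begin{equation}\label{FH}
M_1'(\zeta)=2F(V_\zeta).
\end{equation}

Assume (H1). If $\lambda>M_1(0)$, the roots $\pm\zeta_0$, $0<\zeta_0<\pi$, are
simple, and $M_1'(\zeta_0)>0$ by Lemma~\ref{band}(b). So $w^+=V_{\zeta_0}$ is
outgoing. Now let $\lambda=M_1(0)$. Since $M_1'(0)=0$, the purely imaginary
function
\[
w^1=\partial_\zeta V_\zeta|_{\zeta=0}=ix_1w^0+\partial_\zeta W_\zeta|_{\zeta=0}
\]
is a wave. Put $w^+=w^0+w^1$. As $F(w^0)=F(w^1)=0$, we have
$F(V_\zeta)=\zeta F(w^+)+O(\zeta^2)$. Hence $F(w^+)=M_1''(0)/2>0$ by \eqref{FH}
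and Lemma~\ref{band}(c). These are the outgoing waves of \cite{CDN}. Below we
use only that $w^+$ is a wave with nonzero flux.

\section{Reduction to a discrete problem}\label{S4}

\subsection{Weighted spaces}

Let $\Omega$ be $\Omega^\bullet$ or $\Omega^\sharp$. For a real Lipschitz
function $\varphi$ put
\[
\cL_\varphi=\{f:e^\varphi f\in L^2(\Omega)\},\qquad
\cH_\varphi=\{u:e^\varphi u\in H_0^1(\Omega),\ e^\varphi\Delta u\in L^2(\Omega)\},
\]
with the natural norms. The local $H^2$ estimate for the Dirichlet problem,
summed over the cells, shows that the norm of $\cH_\varphi$ is equivalent to
$\sum_{k\le2}\|e^\varphi\nabla^ku\|$. Thus, for
\[
\rho(x)=\gamma|x_1|+\beta|x_2|,
\]
$\cH_\rho$ is the space $W^{2+}_{\beta,\gamma}\cap W^{1+}_{\beta,\gamma,0}$ of
\cite[\S4.1]{CDN}, and $\cL_\rho$ is the corresponding space of right-hand
sides. The operators of problem \eqref{P} are
\[
\cA_\pm=L:\cH_{\pm\rho}(\Omega^\bullet)\to\cL_{\pm\rho}(\Omega^\bullet).
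\]
We write $\ell_\tau(\N)$ and $\ell_\tau(\Z)$ for the spaces of sequences
$c_n\in\C^m$ with $\sum e^{2\tau|n|}|c_n|^2<\infty$.

\subsection{The coercive problem}

Fix $\kappa>0$ with $\beta^2+\gamma^2<\kappa^2<\Lambda^\star-\lambda$. Divide
$Q_0$ into $m$ equal rectangles whose diameter $h$ is so small that
\[
\pi^2h^{-2}\ge\Lambda^\star,\qquad
\mu:=\lambda+\kappa^2+\Lambda^\star(e^{\kappa h}-1)<\Lambda^\star .
\]
Let $e_{n,1},\dots,e_{n,m}$ be the $L^2$-normalized indicators of the translates
of these rectangles in $Q_n$, where $n\in\N$ for $\Omega^\bullet$ and $n\in\Z$
for $\Omega^\sharp$. Define
\[
(Su)_n=\sqrt{\Lambda^\star}\,\big((u,e_{n,j})\big)_{j=1}^m,\qquad
S^*c=\sqrt{\Lambda^\star}\sum_{n,j}c_{n,j}e_{n,j},\qquad B=L+S^*S .
\]
Then $S^*S=\Lambda^\star P$, where $P$ is the orthogonal projection onto the
span of the $e_{n,j}$. The maps $S:\cL_\varphi\to\ell_\tau$ and
$S^*:\ell_\tau\to\cL_\varphi$ are bounded if $\varphi-\tau|x_1|$ is bounded on
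the waveguide.

\begin{lemma}\label{coer}
If $|\nabla\varphi|\le\kappa$, then $B:\cH_\varphi\to\cL_\varphi$ is an
isomorphism. The inverses for two such weights agree on their common domain.
\end{lemma}

\noindent\textbf{Proof.} The Poincar\'e inequality in the small rectangles and
\eqref{Fr} in the perforated cells give
\[
E(v):=\|\nabla v\|^2+\Lambda^\star\|Pv\|^2\ge\Lambda^\star\|v\|^2,\qquad
v\in H_0^1(\Omega).
\]
In terms of $v=e^\varphi u$, the equation $Bu=f$ reads
$b(v,\psi)=(e^\varphi f,\psi)$ for all $\psi\in H_0^1(\Omega)$, where
\[
b(v,\psi)=(\nabla v-v\nabla\varphi,\nabla\psi+\psi\nabla\varphi)
-\lambda(v,\psi)+\Lambda^\star(e^\varphi Pe^{-\varphi}v,\psi).
\]
On each small rectangle $|e^{\varphi(x)-\varphi(y)}-1|\le e^{\kappa h}-1$, so
$\|e^\varphi Pe^{-\varphi}-P\|\le e^{\kappa h}-1$. Therefore
\[
\Ree b(v,v)\ge E(v)-\mu\|v\|^2\ge(1-\mu/\Lambda^\star)E(v),
\]
and the Lax--Milgram lemma applies. If $f\in\cL_\varphi\cap\cL_{\varphi'}$, the
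solution for the weight $\max(\varphi,\varphi')$ lies in both $\cH_\varphi$ and
$\cH_{\varphi'}$. This proves the second claim. $\boxtimes$

\medskip
Put $G=B^{-1}$ and $T=I-SGS^*$, with a superscript $\bullet$ or $\sharp$ to
indicate the domain. The operator $T$ is bounded in $\ell_\tau$ for
$|\tau|\le\kappa$, and
\begin{equation}\label{key}
V=GS^*c\quad\Longrightarrow\quad LV=S^*Tc,\qquad SV=c-Tc .
\end{equation}

\subsection{The problem in the periodic perforated plane}

The operator $T^\sharp$ commutes with shifts, so
$(T^\sharp c)_n=\sum_kt_{n-k}c_k$ with $m\times m$ matrices $t_k$. Boundedness in
$\ell_\kappa(\Z)$ gives $t_k=O(e^{-\kappa|k|})$. Hence
\[
t(\zeta)=\sum_{k\in\Z}t_ke^{-ik\zeta},\qquad d(\zeta)=\det t(\zeta)
\]
are holomorphic and $2\pi$-periodic in the strip $|\Imm\zeta|<\kappa$. Since
$G^\sharp$ is real and symmetric, $t_{-k}=t_k^{\top}$. Thus \emph{$d$ is even}.

\begin{lemma}\label{zeros}
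The zeros of $d$ are the Floquet exponents in the strip $|\Imm\zeta|<\kappa$,
and they are isolated. The real zeros are those of $M_1-\lambda$, with the same
multiplicities.
\end{lemma}

\noindent\textbf{Proof.} For $\xi\in\C^m$ let
$c=(e^{in\zeta}\xi)_n\in\ell_{-\kappa}(\Z)$, so that
$T^\sharp c=(e^{in\zeta}t(\zeta)\xi)_n$. The function
$V=G^\sharp S^*c\in\cH_{-\kappa|x_1|}$ satisfies \eqref{qp}. If $t(\zeta)\xi=0$,
then $LV=0$ and $SV=c$ by \eqref{key}. Conversely, a solution of $LV=0$ with
\eqref{qp} satisfies $BV=S^*SV$. It therefore equals $G^\sharp S^*c$ with $c=SV$,
and $T^\sharp c=0$ by \eqref{key}. So $\xi\mapsto V$ is a bijection from
$\ker t(\zeta)$ onto the space of these solutions. By Lemma~\ref{band}(a), the
real zeros of $d$ are the roots of $M_1=\lambda$. In particular $d(\pi)\ne0$, so
all zeros are isolated.

At a real zero $\zeta_0$ the kernel of $t(\zeta_0)$ is one-dimensional. The
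adjugate of $t(\zeta_0)$ is then nonzero, so
$\|t(\zeta)^{-1}\|\asymp|d(\zeta)|^{-1}$ as $\zeta\to\zeta_0$. Write
$S_0u=(Su)_0$. For real $\zeta$, \eqref{key} restricted to $\Pi$ says that
$(A(\zeta)-\lambda)V=S_0^*t(\zeta)\xi$ and $S_0V=\xi-t(\zeta)\xi$. For real
$\zeta\ne\zeta_0$ near $\zeta_0$, this and Lemma~\ref{band}(a) give
\[
t(\zeta)^{-1}=I+S_0(A(\zeta)-\lambda)^{-1}S_0^*
=\frac{(S_0V_\zeta)(S_0V_\zeta)^*}{M_1(\zeta)-\lambda}+O(1).
\]
The bijection shows that $S_0V_{\zeta_0}\ne0$. Hence
$|d(\zeta)|\asymp|M_1(\zeta)-\lambda|$. $\boxtimes$

\section{Solvability of the problem with radiation conditions}\label{S5}

Fix a smooth real function $\chi(x_1)$ equal to $0$ for $x_1\le1$ and to $1$ for
$x_1\ge2$.

\subsection{The index}

We use the theorem of Gohberg and Krein \cite{GK}; see also \cite{TWZ}.
\emph{Let $g(\theta)\sim\sum g_ke^{ik\theta}$ be a continuous $2\pi$-periodic
$m\times m$ matrix function. The matrix $(g_{n-k})_{n,k\ge1}$ is Fredholm in
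$\ell^2(\N;\C^m)$ if and only if $\det g$ has no zeros. Its index is then minus
the winding number of $\det g$.}

\begin{theorem}\label{ind}
The operator $\cA_\pm$ is Fredholm if and only if $d$ has no zeros on the line
$\Imm\zeta=\gamma$. Its index is then $\mp\nu/2$, where $\nu$ is the number of
zeros of $d$ in the strip $|\Imm\zeta|<\gamma$, counted modulo $2\pi$ and with
multiplicity. Under \textup{(H1)} and \textup{(H2)} the index is $\mp1$.
\end{theorem}

\noindent\textbf{Proof.} For linear maps $X$ and $Y$, the operators $I-XY$ and
$I-YX$ have isomorphic kernels and isomorphic cokernels; the isomorphisms are
induced by $Y$ and $X$. Take $X=S^*$ and $Y=SG^\bullet$. Then
$I-XY=\cA_\pm G^\bullet$ in $\cL_{\pm\rho}$, and $I-YX=T^\bullet$ in
$\ell_{\pm\gamma}(\N)$. By Lemma~\ref{coer} we may therefore replace $\cA_\pm$
by $T^\bullet$.

Extend $c\in\ell_{\pm\gamma}(\N)$ by zero to $\Z$ and put
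\[
u=G^\sharp S^*c\in\cH_{\pm\gamma|x_1|}(\Omega^\sharp),\qquad
r=S^*c-B^\bullet(\chi u).
\]
The function $r$ vanishes for $x_1<\frac12$, where both terms are zero, and for
$x_1>\frac52$, where $B^\bullet(\chi u)=B^\sharp u$. So $c\mapsto r$ is bounded
into $\cL_{\kappa|x_1|}(\Omega^\bullet)$. By Lemma~\ref{coer},
$c\mapsto SG^\bullet r$ is bounded into $\ell_\kappa(\N)$, which is compactly
embedded in $\ell_{\pm\gamma}(\N)$. Now
\[
T^\bullet c=c-S(\chi u)-SG^\bullet r,\qquad
(c-S(\chi u))_n=(T^\sharp c)_n\quad\text{for }n\ge3 .
\]
Thus $T^\bullet$ is a compact perturbation of the Toeplitz matrix
$(t_{n-k})_{n,k\ge1}$.

Multiplication by $e^{\pm\gamma n}$ carries this matrix to $\ell^2(\N;\C^m)$,
where its symbol is $t(-\theta\pm i\gamma)$. As $d$ is even, the determinant of
the symbol is $d(\theta\mp i\gamma)$, and the Fredholm criterion follows. Again
by evenness, the curves $d(\theta-i\gamma)$ and $d(\theta+i\gamma)$ have
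opposite winding numbers $N$ and $-N$. The argument principle in a period
rectangle gives $\nu=2N$, so the index is $\mp\nu/2$. Under (H1) and (H2),
Lemma~\ref{zeros} shows that the line contains no zeros and that $\nu=2$.
$\boxtimes$

\subsection{The problem with the radiation condition}

Let $K=\ker\cA_+$ be the space of trapped modes.

\begin{theorem}\label{main}
Assume \eqref{wide}, \eqref{par}, \textup{(H1)} and \textup{(H2)}, and let $w^+$
be an outgoing wave. Then $\dim K<\infty$. For $f\in\cL_\rho(\Omega^\bullet)$,
problem \eqref{P} has a solution
\begin{equation}\label{rad}
u=a\chi w^++\widetilde u,\qquad a\in\C,\quad
\widetilde u\in\cH_\rho(\Omega^\bullet),
\end{equation}
if and only if $(f,v)=0$ for all $v\in K$. The solution is unique up to an
element of $K$. Exactly one solution satisfies $(u,v)=0$ for all $v\in K$, and
for it
\[
|a|+\|\widetilde u\|_{\cH_\rho}\le C\|f\|_{\cL_\rho}
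\]
with $C$ independent of $f$.
\end{theorem}

\noindent\textbf{Proof.} The wave $w^+$ lies in
$\cH_{-\gamma|x_1|}(\Omega^\sharp)$, and $B^\sharp w^+=S^*Sw^+$ is supported in
the waveguide. By Lemma~\ref{coer},
$w^+\in\cH_{\beta|x_2|-\gamma|x_1|}(\Omega^\sharp)$. Hence $z=\chi w^+$ belongs to
$\cH_{-\rho}(\Omega^\bullet)$, and
$Lz=-2\chi'\partial_1w^+-\chi''w^+\in\cL_\rho$. The operator
\[
\mathbf A:\C\times\cH_\rho\to\cL_\rho,\qquad
\mathbf A(a,\widetilde u)=L(az+\widetilde u),
\]
extends $\cA_+$ by one dimension. By Theorem~\ref{ind}, $\dim K<\infty$ and
$\mathbf A$ is Fredholm of index zero.

Green's formula $(Lu,v)=(u,Lv)$ holds for $u\in\cH_{-\rho}$ and $v\in\cH_\rho$,
because by density both sides equal $(\nabla u,\nabla v)-\lambda(u,v)$. It shows
that the range of $\mathbf A$ lies in
\[
K^\perp=\{f\in\cL_\rho:(f,v)=0\text{ for all }v\in K\}.
\]
It also shows that, for $u$ as in \eqref{rad},
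\[
\Imm(Lu,u)=|a|^2\Imm(Lz,z)
=-|a|^2\int_{\Omega^\bullet}(\chi^2)'\,
\Imm\big(\overline{w^+}\,\partial_1w^+\big)\,dx=-|a|^2F(w^+).
\]
So $Lu=0$ forces $a=0$, that is, $\ker\mathbf A=\{0\}\times K$. As the index is
zero, the range of $\mathbf A$ has codimension $\dim K$. The same is true of
$K^\perp$, so the two coincide.

Finally, the conditions $(az+\widetilde u,v)=0$, $v\in K$, define a closed
complement of $\ker\mathbf A$. The operator $\mathbf A$ maps it bijectively onto
$K^\perp$, and the estimate follows from the bounded inverse theorem.
$\boxtimes$

\begin{remark}\label{sharp}\upshape
Neither (H1) nor (H2) can be weakened. Assume only \eqref{wide} and \eqref{par},
and suppose that the solvability and uniqueness assertions of
Theorem~\ref{main} hold. We have $\dim K<\infty$ in any case, by
Theorem~\ref{ind} with a suitable smaller $\gamma$. So $\mathbf A$ is Fredholm of
index $0$, and $\cA_+$ is Fredholm of index $-1$. By Theorem~\ref{ind}, $d$ has
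exactly two zeros modulo $2\pi$ in the closed strip $|\Imm\zeta|\le\gamma$,
counted with multiplicity. Since $M_1$ is even and
$M_1(0)\le\lambda<M_1(\pi)$, two real zeros are always present. Both conditions
now follow from Lemma~\ref{zeros}. $\boxtimes$
\end{remark}

\subsection{Generalizations}

Lemma~\ref{coer} and Theorem~\ref{ind} use only $\lambda>0$ and
$\lambda+\beta^2+\gamma^2<\Lambda^\star$, so they hold for a waveguide of any
width. The proof of Theorem~\ref{main} also covers several pairs of waves.
Assume \eqref{wide}, \eqref{par} and (H2), and let $M_1(\zeta)=\lambda$ have $2N$
roots, all simple. Then $\cA_+$ has index $-N$, and by \eqref{FH} exactly $N$ of
the corresponding waves are outgoing. The flux is invariant under shifts, so it
has no cross terms between different exponents and is positive definite on the
span of these $N$ waves. Theorem~\ref{main} therefore holds with $aw^+$ replaced
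by an element of this span.

\end{document}
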